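\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\MHD}{\mathsf{MHD}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
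\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\DM}{DM}

\title{Mixed Hodge formality of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact hyperk\"ahler manifold of known deformation type is mixed Hodge formal over $\QQ$. Thus its rational homotopy type, together with its mixed Hodge structure, is determined by the Hodge structure on its cohomology ring. For arbitrary hyperk\"ahler manifolds, we show that this property is invariant under deformation. The proof reduces all the obstructions to the rationality of one real operator, which we deduce from monodromy and from Borel's theorem on the $K$-theory of number fields. For projective manifolds of known type, we also split the weight filtration on the cohomology of configuration spaces in the category of Nori motives.
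\end{abstract}

\maketitle

\section{Introduction}

The rational homotopy type of a compact K\"ahler manifold $X$ depends only on its cohomology ring \cite{DGMS}. It also carries a mixed Hodge structure \cite{Mo,Ha,Na}, and this may contain more than the Hodge structure of that ring. For instance, the mixed Hodge structure on $\pi_3$ of a projective threefold can involve the Abel--Jacobi map \cite{CCM}. All this information is recorded by a \emph{mixed Hodge diagram} $\Aa(X)$. Following Magalh\~aes \cite{Ma1}, one calls $X$ \emph{mixed Hodge formal} if
\[ \Aa(X)\cong H^*(X) \]
in the homotopy category $\Ho(\MHD)$ of mixed Hodge diagrams. Coefficients are rational unless we say otherwise. There is an infinite sequence of obstructions $\theta_3,\theta_4,\dots$ to this property. In \cite{Ma2}, the first one is related to the product on absolute Hodge cohomology, and it is shown to vanish when $X$ has a multiplicative Chow--K\"unneth decomposition.

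This last result points to \emph{hyperk\"ahler manifolds}, by which we mean simply connected compact K\"ahler manifolds whose holomorphic $2$-forms are spanned by a symplectic form. In line with Beauville's splitting principle \cite{Be}, the projective ones are conjectured to have such decompositions \cite{SV}. This is known for Hilbert schemes of K3 surfaces \cite{Vi} and generalized Kummer varieties \cite{FTV}, but not for their general deformations. Moreover, a decomposition only controls $\theta_3$: hyperelliptic curves have one \cite{FLV}, yet no curve of genus at least two is mixed Hodge formal \cite{PSZ,Ma1}. Our main result treats all orders at once, for the four known deformation types, and does not assume projectivity.

\begin{theo}\label{main}
Every hyperk\"ahler manifold of type $K3^{[k]}$, $\mathrm{Kum}_k$, $\mathrm{OG6}$ or $\mathrm{OG10}$ is mixed Hodge formal over $\QQ$.
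\end{theo}

In particular, the mixed Hodge structure on each rational homotopy group of such a manifold is a direct sum of pure Hodge structures. Also, the algebra $P_{\mathrm{DB}}(\Aa(X))$ of \cite{Ma2}, which computes absolute Hodge cohomology with all its higher products, is quasi-isomorphic to $P_{\mathrm{DB}}(H^*(X))$.

Part of the argument does not depend on the deformation type. By a \emph{diagonal pair} we mean a pair $(X^r,D)$ in which $D$ is a union of subvarieties of the form $\{x_a=x_b\}$.

\begin{theo}\label{defo}
Let $X$ be any hyperk\"ahler manifold. The mixed Hodge structure on the cohomology of every diagonal pair is split over $\RR$, and the splitting is locally constant in families. Mixed Hodge formality over $\QQ$ is invariant under deformation of $X$.
\end{theo}

For the known types, the splitting comes from algebraic geometry.

\begin{theo}\label{nori}
Let $X$ be a projective hyperk\"ahler manifold of one of the four known types. For every diagonal pair, the Nori motive $H^m(X^r,D)$ is the direct sum of its weight-graded pieces. If $X$ is defined over a finitely generated field, the same holds for the Galois representations $H^m_c(X^r\setminus D,\QQ_\ell)$.
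\end{theo}

The closest earlier result is due to Contr\`o \cite{Co}, who proved that compact hyperk\"ahler manifolds are strongly formal in the sense of pluripotential homotopy theory. By \cite{St}, this implies mixed Hodge formality over $\RR$, so the \emph{existence} of the real splitting in Theorem \ref{defo} follows from his work. We reprove it, also starting from Verbitsky's study of the four differentials of a hyperk\"ahler metric \cite{Ve}, because we need its independence of the complex structure. Real formality does not imply rational formality. An extension of $\QQ$ by a Hodge structure $V$ of negative weight has its class in $V_\CC/(V+F^0)$, and passing to real coefficients forgets the whole subgroup $V_\RR/V$. The obstruction of \cite{CCM} is of this kind.

The proof has three steps. First, we show that formality is equivalent to the rationality of the Deligne grading $Y$ on one relative cohomology group. Second, for hyperk\"ahler manifolds $Y$ is real and flat, and monodromy makes it rational modulo $W_{-3}$. Third, a degeneration identifies the remaining obstructions with elements of $K_{2b-1}(\Qb)$, for $b\geq2$. All their real regulators vanish, because the Galois conjugates of $X$ are again hyperk\"ahler. So they are torsion by Borel's theorem.

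Several of the tools are borrowed. The use of gradings to prove formality goes back to Sullivan and Morgan, and the idea of a single obstruction class to Kaledin \cite{Ka}. The description of loop spaces by diagonal pairs is Beilinson's, as presented in \cite{DG}. The third step is modelled on Reznikov's proof that regulators of flat bundles are torsion \cite{Re}. The deformation argument for Theorem \ref{nori} is a variant of those of Deligne, Andr\'e and Soldatenkov \cite{So}.

We do not prove Theorem \ref{main} for hypothetical further deformation types (see Remark \ref{other}), and we make no claim about Chow groups.

\medskip
\noindent\textbf{Organization of the paper:} Section \ref{s:mhd} fixes conventions. Section \ref{s:crit} proves the criterion for formality, and Section \ref{s:real} proves Theorem \ref{defo}. The monodromy computations are in Section \ref{s:mon} and the arithmetic argument is in Section \ref{s:tate}. Theorems \ref{main} and \ref{nori} are proved in Section \ref{s:known}.

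\section{Mixed Hodge diagrams and diagonal pairs}\label{s:mhd}

\subsection{Gradings}
\begin{defi}
A \emph{grading} of a finite increasing filtration $W$ on a vector space is an endomorphism that preserves $W$ and acts on $\Gr_w^W$ as multiplication by $w$.
\end{defi}

The eigenspaces of a grading split $W$, and two gradings differ by an element of $W_{-1}\End$. For a mixed Hodge structure $V$, the \emph{Deligne grading} $Y$ of $V_\CC$ acts by $p+q$ on the summand $I^{p,q}$ of Deligne's splitting. It preserves $F$ and is compatible with morphisms, tensor products and duals. The structure $V$ is \emph{split}, that is, a direct sum of pure Hodge structures, if and only if $Y$ is rational. Likewise, $V_\RR$ is split if and only if $Y$ is real. A real grading that preserves $F$ is necessarily the Deligne grading. We will use two more elementary facts.

\begin{rema}\label{elem}
(1) In a mixed Hodge structure, a real vector of $F^0\cap W_{-1}$ is zero.

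(2) Let a group act by rational affine maps on a finite-dimensional affine space over $\QQ$. If it fixes a real point, then it fixes a rational point.
\end{rema}

\subsection{The diagram of a compact K\"ahler manifold}
We follow the conventions of \cite{Ma2}, in which the weight filtration of a diagram induces the weight filtration of its cohomology without a shift. For a compact K\"ahler manifold $X$, the diagram $\Aa(X)$ is
\[ A_{pl}(X)\otimes\CC\longrightarrow A_\infty(X)\longleftarrow A^*(X). \]
Here $A_{pl}(X)$ is Sullivan's algebra, $A_\infty(X)$ consists of compatible smooth complex forms on the smooth singular simplices, and $A^*(X)$ is the complex de Rham algebra with its Hodge filtration. On each term, $W_w$ is the canonical truncation $\tau_{\leq w}$. This construction is functorial for holomorphic maps. For projective $X$, it represents the usual object of $\Ho(\MHD)$.

\subsection{Diagonal pairs}
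Let $D=D_1\cup\dots\cup D_s\subset X^r$ be a union of diagonals. For $\alpha\subset\{1,\dots,s\}$, put $X_\alpha=\bigcap_{a\in\alpha}D_a$, with $X_\emptyset=X^r$. Each $X_\alpha$ is a power of $X$. The mixed Hodge structure on $H^*(X^r,D)$ is computed by the total complex of the cube $\alpha\mapsto\Aa(X_\alpha)$, where $X_\alpha$ has cubical degree $|\alpha|$ \cite{De}. By the K\"unneth formula, we may instead use a cube of tensor powers of $\Aa(X)$ whose maps are given by the product.

\begin{lemm}\label{cube}
\begin{enumerate}
\item Diffeomorphisms of $X$ preserve $W$ on $H^*(X^r,D)$. The associated graded is the cohomology of the same cube formed from the algebra $H^*(X)$, with tensors of total degree $w$ in weight $w$.
\item If $X$ is mixed Hodge formal, then $H^*(X^r,D)$ is split.
\end{enumerate}
\end{lemm}
\begin{proof}
Up to reindexing, $W$ is the filtration by cubical degree. Its spectral sequence degenerates at $E_2$ by purity, which gives (1). The total complex of the cube can be formed from any mixed Hodge diagram and preserves quasi-isomorphisms. For $H^*(X)$, it is a direct sum of complexes of pure Hodge structures of fixed weight. This gives (2).
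\end{proof}

\section{A criterion for mixed Hodge formality}\label{s:crit}
In this section, $X$ is a simply connected compact K\"ahler manifold of complex dimension $n\geq1$. Let $\Delta\subset X^{2n+1}$ be the union of the diagonals $x_0=x_1$, \dots, $x_{2n-1}=x_{2n}$ and $x_{2n}=x_0$. Put
\[ L(X)=H^{4n-1}(X^{2n+1},\Delta;\QQ). \]

\begin{theo}\label{crit}
The manifold $X$ is mixed Hodge formal if and only if $L(X)$ is split.
\end{theo}

\subsection{Derivations of the minimal model}
By \cite{Mo,CG,Ci}, the diagram $\Aa(X)$ is isomorphic in $\Ho(\MHD)$ to a cdga $M$ in mixed Hodge structures whose underlying cdga is a minimal Sullivan algebra of finite type, generated in degrees at least $2$. Let $HH^*(M)$ be its Hochschild homology, graded cohomologically.

\begin{lemm}\label{hh}
There is an isomorphism of mixed Hodge structures $L(X)\cong HH^{2n-1}(M)$, compatible with the actions of automorphisms and closed derivations of $M$.
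\end{lemm}
\begin{proof}
Index the cube by the complement $\beta$ of $\alpha$ in $\{0,\dots,2n\}$. For $\beta\neq\emptyset$ we have $X_\alpha\cong X^{|\beta|}$, and the maps between these terms are the faces of the Hochschild simplicial object $k\mapsto M^{\otimes(k+1)}$. So these terms form the quotient complex $T[-2n]$, where
\[ T=\bigoplus_{\beta\neq\emptyset}M^{\otimes|\beta|}[|\beta|-1]. \]
The remaining term is the subcomplex $M[-2n-1]$. The connecting map $H^*(T)\to H^*(M)$ is onto, since it is $\pm\mathrm{id}$ on a summand with $|\beta|=1$. As $H^{2n-1}(M)=0$, we get $L(X)=H^{2n-1}(T)$.

By the Dold--Kan correspondence (see \cite[\S3]{DG}), $T$ is naturally homotopy equivalent to the part $k\leq 2n$ of the normalized Hochschild complex $\bigoplus_k M\otimes\overline M^{\otimes k}[k]$. The $k$-th summand lies in degrees at least $k$, so this truncation does not change $H^{2n-1}$.
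\end{proof}

The Deligne gradings of the spaces $M^m$ form a closed derivation of $M_\CC$. We again denote it by $Y$. It acts on $L(X)_\CC$ as the Deligne grading.

There is also a \emph{rational} closed derivation $y$ of $M$ which is a grading of $W$ in each degree. Indeed, on the subalgebra generated in degrees at most $k$, such derivations form an affine space over $\QQ$. It is non-empty because $Y$ is a complex point, and an inverse limit of non-empty finite-dimensional affine spaces is non-empty. We thus get a weight decomposition $M=\bigoplus M_w$ of the rational cdga, with $H^m(M_w)=0$ for $m\neq w$.

Let $\dd$ be the dg Lie algebra of derivations of $M$. Let $\Omega$ be the module of K\"ahler differentials, with universal derivation $\delta\colon M\to\Omega$ of degree $0$. Write $\dd_w$ and $\Omega_w$ for their parts of weight $w$, and $\dd_{<0}=\prod_{w<0}\dd_w$.

\begin{lemm}\label{faith}
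\begin{enumerate}
\item Contraction gives a perfect pairing between $H^0(\dd_{-w})$ and $H^{2n}(\Omega_{2n+w})$.
\item The action $H^0(\dd_{<0})\to\End L(X)$ is injective.
\end{enumerate}
\end{lemm}
\begin{proof}
By Poincar\'e duality, $M$ is quasi-isomorphic to $M^\vee[-2n]$ as an $M$-module. Since $\Omega$ is semifree, $\dd=\mathrm{Hom}_M(\Omega,M)$ is quasi-isomorphic to $\Omega^\vee[-2n]$. So the pairing
\[ H^0(\dd)\times H^{2n}(\Omega)\to H^{2n}(M) \]
is perfect, which gives (1).

Suppose that $\xi\in H^0(\dd_{<0})$ acts trivially on $L(X)$. The natural map $HH^{2n-1}(M)\to H^{2n}(\Omega)$ is onto by the Hochschild--Kostant--Rosenberg theorem, so $\xi$ acts trivially on $H^{2n}(\Omega)$. It also acts trivially on $H^{2n}(M)$, since it lowers weights. The pairing is equivariant, so $[\xi,\theta]=0$ for all $\theta\in H^0(\dd)$. Taking $\theta=y$ gives $\sum_w w\,\xi_w=0$, whence $\xi=0$.
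\end{proof}

\subsection{Proof of Theorem \ref{crit}}
One implication is Lemma \ref{cube}. Suppose that $L(X)$ is split. Then the closed derivation $Y-y$, which has negative weights, acts on $L(X)$ by a rational operator. By Lemma \ref{faith}, its cohomology class is rational. After adding a rational representative of this class to $y$, we have
\[ Y=y+[d,\eta] \]
for a derivation $\eta$ of $M_\CC$ of degree $-1$ which lowers $W$.

Consider $M_\CC[t,dt]$, with $t$ and $dt$ of weight $0$. The closed derivation $\widetilde Y=y+[d,t\eta]$ is a grading of $W$ in each degree. Use $y$ and $\widetilde Y$ to identify $M_\CC$ and $M_\CC[t,dt]$ with their associated graded algebras. The inclusion $\Gr M_\CC\subset\Gr M_\CC[t,dt]$ then becomes a filtered quasi-isomorphism of cdga's $\Phi\colon M_\CC\to M_\CC[t,dt]$. At $t=0$ it is the identity. At $t=1$ it is a filtered automorphism $\varphi$ with $\varphi y=Y\varphi$.

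Now form the mixed Hodge diagram
\[ M\otimes\CC\xrightarrow{\ \Phi\ }M_\CC[t,dt]\hookleftarrow(M_\CC,W,F). \]
Evaluation at $t=0$ is a quasi-isomorphism to $M$. Evaluation at $t=1$ is a quasi-isomorphism to a diagram isomorphic to $M'=(M,W,\varphi^{-1}F)$. The rational grading $y$ preserves $\varphi^{-1}F$. So $M'$ is the direct sum of complexes $M'_w$ of pure Hodge structures of weight $w$, and $M'_w$ has cohomology only in degree $w$. Therefore
\[ M'\hookleftarrow\bigoplus_w\tau_{\leq w}M'_w\longrightarrow H^*(X) \]
are quasi-isomorphisms of cdga's in mixed Hodge structures. \qed

\section{Real splittings on hyperk\"ahler manifolds}\label{s:real}
We now let $X$ be a hyperk\"ahler manifold. By Yau's theorem, each K\"ahler class contains a hyperk\"ahler metric, with complex structures $I,J,K$, where $I$ is the given one. The unit combinations of $I,J,K$ form the \emph{twistor sphere}.

\subsection{The twistor sphere}
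\begin{prop}\label{twistor}
For every complex structure in the twistor sphere, $H^m(X^r,D;\RR)$ is split, and its Deligne grading does not depend on the complex structure.
\end{prop}
\begin{proof}
Let $Z$ be one of the manifolds $X_\alpha$, with the product metric. Let $d_0=d$, and let $d_1,d_2,d_3$ be the conjugates of $d$ by $I,J,K$. For $x\in\CC^4$, put $d_x=\sum x_ad_a$, so that $d=d_{e_0}$. The K\"ahler identities, conjugated by unit quaternions, give
\[ d_xd_{x'}+d_{x'}d_x=0,\qquad d_xd_{x'}^*+d_{x'}^*d_x=\langle x,x'\rangle\,\square, \]
where $\square$ is the Laplacian and $\langle-,-\rangle$ is the standard Hermitian product \cite{Ve}. The operator $\partial$ of each complex structure in the sphere is some $d_x$ with $x\notin\CC e_0$.

Call a non-zero subspace $U\subset\CC^4$ \emph{admissible} if $e_0\notin U$, and put
\[ A_U(Z)=\bigcap_{x\in U}\ker d_x\subset A^*(Z). \]
Choose $x'\perp U$ with $\langle e_0,x'\rangle=1$. Let $p$ be the harmonic projection and $\square^{-1}$ the Green operator. Then $h=d_{x'}^*\square^{-1}$ satisfies $dh+hd=1-p$. It anticommutes with $d_x$ for $x\in U$, so it preserves $A_U(Z)$. Hence both maps in
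\begin{equation}\label{zig}
A^*(Z)\hookleftarrow A_U(Z)\xrightarrow{\ \omega\mapsto[p\omega]\ }H^*(Z,\CC)
\end{equation}
are quasi-isomorphisms.

These maps commute with the restrictions $f^*$ in the cube. Indeed, $f^*$ commutes with every $d_x$. If $\omega\in A_U(Z)$ and $0\neq x\in U$, then $\omega-p\omega$ is $d_x$-exact. So is its restriction, which therefore has no harmonic part. Thus $[pf^*\omega]=[pf^*p\omega]=f^*[p\omega]$.

Taking total complexes in \eqref{zig}, we obtain a splitting of the weight filtration
\[ \Psi_U\colon H^m(X^r,D;\CC)\xrightarrow{\ \sim\ }\Gr^WH^m(X^r,D;\CC). \]
Clearly $\Psi_{U'}=\Psi_U$ if $U'\subset U$. Given two admissible lines $\CC x$ and $\CC x'$, choose $x''$ outside the planes $\langle e_0,x\rangle$ and $\langle e_0,x'\rangle$. Then $x''$ spans an admissible plane with each of $x$ and $x'$. It follows that $\Psi=\Psi_U$ does not depend on $U$.

Taking $U=\CC e_1$ shows that $\Psi$ is real. Now fix a complex structure in the sphere and take $A_U=\ker\partial$. This space is bigraded and $d$ acts on it as $\bar\partial$, so its total complex is graded by the holomorphic degree. Hence $\Psi^{-1}$ maps $F^q\Gr^W$ into $F^q$ for every $q$. The two spaces have the same dimension, so $\Psi$ is an isomorphism of real mixed Hodge structures.
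\end{proof}

\subsection{Proof of Theorem \ref{defo}}
Every family of hyperk\"ahler manifolds is locally induced from a Kuranishi family $\Xx\to B$. Here $B$ is a ball, the family is universal at each $t\in B$, and $T_tB=H^1(X_t,T)\cong H^{1,1}(X_t)$ through the symplectic form \cite{Hu}. Trivialize the local system $H^m(X_t^r,D)$ over $B$. The filtration $W$ is constant and $F$ varies holomorphically, so the Deligne grading $Y_t$ is a smooth function of $t$.

Let $\kappa$ be a K\"ahler class on $X_t$. Its twistor family defines a germ of holomorphic curve in $B$ through $t$, whose tangent line is $\CC\kappa$. By Proposition \ref{twistor}, $Y$ is constant on this curve. K\"ahler classes span $H^{1,1}(X_t)$, so $dY=0$ at $t$. Hence $Y$ is locally constant, and so is the condition that it be rational. The last assertion of the theorem follows from Theorem \ref{crit}. \qed

\section{Monodromy}\label{s:mon}
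The goal of this section is the following first approximation to Theorem \ref{main}.

\begin{prop}\label{low}
If $X$ is of known type, then the Deligne grading of $L(X)$ is congruent to a rational operator modulo $W_{-3}\End L(X)_\RR$.
\end{prop}

\subsection{Reduction to invariants}
Put $H=H^*(X,\CC)$ and $V=H^2(X,\CC)$, with its Beauville--Bogomolov form. The Looijenga--Lunts--Verbitsky (LLV) algebra contains $\mathfrak{so}(V)$, which acts on $H$ by derivations \cite{LL}. This action integrates to $\rho\colon\Spin(V)\to\Aut(H)$. Let $\tau\in\Aut(H)$ act on $H^m$ by $i^m$.

Let $\Gamma$ be the group of diffeomorphisms of $X$ generated by parallel transport in families of hyperk\"ahler manifolds, and by the holomorphic and antiholomorphic automorphisms of deformations of $X$, transported back to $X$. Let $G\subset\Aut(H)$ be the Zariski closure of its image. Up to conjugation, these groups depend only on the deformation type.

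If $b_2\geq5$, the monodromy group has finite index in $O(H^2(X,\ZZ))$ \cite{BL}. A subgroup of finite index in it acts on $H$ through $\rho$ \cite[\S3]{So}. By Borel density,
\begin{equation}\label{spin}
\rho(\Spin(V))\subset G.
\end{equation}

The group $\Gamma$ fixes $Y$ on $L(X)$. For parallel transport this is Theorem \ref{defo}, and for holomorphic maps it is functoriality. An antiholomorphic map exchanges $F$ and $\overline F$, so it takes $Y$ to a real grading preserving $F$, that is, to $Y$.

Let $\fa\subset\End L(X)$ be the image of $H^0(\dd)$. It is stable under $\Gamma$, because a diffeomorphism lifts up to homotopy to an automorphism of $M$. By Lemma \ref{cube}, $\Gamma$ acts on $\Gr^W\fa\subset\End\Gr^WL(X)$ through $G$. By Lemma \ref{faith},
\begin{equation}\label{gra}
\Gr^W_{-w}\fa\cong H^0(\dd_{-w})\cong H^{2n}(\Omega_{2n+w})^\vee\qquad(w>0).
\end{equation}

\begin{lemm}\label{inv}
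The conclusion of Proposition \ref{low} holds if $G$ has no non-zero invariants in $\Gr^W_{-1}\fa_\CC$ and $\Gr^W_{-2}\fa_\CC$. In particular, it holds if $\tau\in G$.
\end{lemm}
\begin{proof}
The gradings of $W$ that lie in $\fa$ form a rational affine space with an action of $\Gamma$, and $Y$ is a real fixed point. By Remark \ref{elem}, there is a rational fixed point $y_0$. The difference $Y-y_0\in W_{-1}\fa_\RR$ is invariant, so its leading term is fixed by $G$. By assumption, this term has weight at most $-3$. Finally, $\tau$ acts on $\Gr^W_{-w}\fa_\CC$ by $i^{-w}$, which is not $1$ for $w=1,2$.
\end{proof}

Proposition \ref{low} now follows from the next three lemmas.

\subsection{Hilbert schemes and generalized Kummer varieties}
\begin{lemm}
For the types $K3^{[k]}$ and $\mathrm{Kum}_k$, we have $\tau\in G$.
\end{lemm}
\begin{proof}
Take $X=S^{[k]}$, for a projective K3 surface $S$ with an antiholomorphic involution $s$. In the other case, take $X\subset S^{[k+1]}$, for $S=(\CC/\ZZ[i])^2$ with complex conjugation $s$. Let $s_X$ be the induced involution of $X$.

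For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $k$, respectively $k+1$, let $S_\lambda$ be $S^l$, respectively $\{x\in S^l:\sum\lambda_ax_a=0\}$. Put $c_\lambda=\sum(\lambda_a-1)$. Consider the incidence correspondence in $S_\lambda\times X$, consisting of the pairs $(x,\zeta)$ such that $\zeta$ has cycle $\sum\lambda_a[x_a]$. It has dimension $\dim S_\lambda+c_\lambda$. By \cite{GS,dCM}, these correspondences induce an isomorphism
\[ H^m(X)\cong\bigoplus_\lambda H^{m-2c_\lambda}(S_\lambda)^{\Aut(\lambda)}. \]
They exist in families of K3 surfaces or complex tori, so the isomorphism is equivariant for the monodromy of $S$. Complex conjugation multiplies the orientation of a variety of dimension $e$ by $(-1)^e$. Since $S_\lambda$ and $X$ have even dimension, $s_X^*$ acts on the summand indexed by $\lambda$ as $(-1)^{c_\lambda}s^*$.

The Zariski closure of the monodromy of $S$, acting on the right-hand side, contains $s^*$. It also contains the operator $\tau'$ which acts on each $H^q(S_\lambda)$ by $i^q$. For a K3 surface, the monodromy is dense in $O(H^2(S,\CC))$, which contains $s^*$ and $-1$. For a torus, the monodromy group is $SL_4(\ZZ)$, which contains $s$. A congruence subgroup fixes all components of the $S_\lambda$ and is dense in $SL_4(\CC)$, which contains the scalar $i$.

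Hence $G$ contains $\tau'\,s_X^*\,(s^*)^{-1}$. This acts on $H^m(X)$ by $i^{m-2c_\lambda}(-1)^{c_\lambda}=i^m$.
\end{proof}

\subsection{O'Grady's manifolds}
\begin{lemm}
For the type $\mathrm{OG10}$, we have $\tau\in G$.
\end{lemm}
\begin{proof}
Let $f\colon X\to\mathbb P^5$ be the compactified intermediate Jacobian fibration of a very general cubic fourfold \cite{LSV}. It has Picard rank $2$ \cite{Sa}. Inversion on the smooth fibres is a birational involution $\iota$ of $X$ which fixes the isotropic class $f^*\mathcal O(1)$. An isometry of a hyperbolic lattice of rank $2$ fixing a non-zero isotropic vector is trivial. So $\iota$ fixes an ample class and is biregular.

By \cite{ACLS}, Ng\^o's support theorem applies to $f$, whose fibres are irreducible. Thus the perverse cohomology sheaves of $Rf_*\QQ$ are the intermediate extensions of the local systems $R^af_*\QQ$ on the smooth locus. It follows that $\iota^*$ acts by $(-1)^a$ on the $a$-th graded piece of the perverse filtration of $H^m$.

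By \cite{SY,HLSY}, the perverse filtration is split by the weights of two commuting $\mathfrak{sl}_2$-triples in the LLV algebra. The difference of their semisimple elements lies in $\mathfrak{so}(V)$ and acts by $a-(m-a)$ on the $a$-th piece of $H^m$. Exponentiating and using \eqref{spin}, we find $c\in G$ which acts on this piece by $i^{2a-m}$. Then $\iota^*c$ preserves the perverse filtration of $H^m$ and acts on every graded piece by $i^{-m}$. Its semisimple part is $\tau^{-1}$, and it belongs to $G$.
\end{proof}

\begin{lemm}
For the type $\mathrm{OG6}$, we have $\Gr^W_{-1}\fa=0$, and $\Spin(V)$ has no non-zero invariants in $\Gr^W_{-2}\fa_\CC$.
\end{lemm}
\begin{proof}
Here $n=6$ and $\dim V=8$. The odd cohomology vanishes, so all weights are even and $\rho$ factors through $SO(V)$. By \cite{GKLR}, the LLV decomposition of $H$ is $V_{(3)}\oplus V_{(1,1,1)}\oplus V_{(1)}^{135}\oplus V_{(0)}^{240}$. As representations of $SO(V)$, we therefore have $H^{12-m}\cong H^m$ and
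\[ H^4=\Sym^2V\oplus N,\qquad H^6=\Sym^3V\oplus\Lambda^3V\oplus V^{136}\oplus T, \]
where $N=\Lambda^2V\oplus\CC^{135}$ and $T=\CC^{240}$. Each LLV summand is generated over $\Sym V$ by its part of lowest degree. So the kernel $R$ of $\Sym^3V\oplus(V\otimes N)\to H^6$ is the irreducible summand of dimension $160$ of $V\otimes\Lambda^2V$.

With its weight decomposition, $M_\CC=\Lambda Z$ is the bigraded minimal model of $H$. We may choose it equivariantly for the reductive group $SO(V)$. By \eqref{gra}, we must show that $H^{12}(\Omega_{14})$ has no invariants.

Let $\varepsilon$ be the involution of $M_\CC$ that acts as $i^w\rho(-1)$ in weight $w$, and denote its eigenspaces by superscripts $\pm$. An invariant class of weight $14$ lies in $\Omega^-$. The formulas above give $H^-=T$. By minimality, $Z^-$ therefore has weights at least $6$. Consequently, in weights at most $14$, we have $M^-=\Lambda Z^+\otimes Z^-$ and an exact sequence of complexes
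\[ 0\to M^-\otimes\delta Z^+\to\Omega^-\to M^+\otimes\delta Z^-\to0. \]
In these weights, $\delta$ identifies $M^-$ with the quotient. The cohomology of $M^-$ is $T$, in weight $6$, so the quotient is acyclic in weight $14$. Filtering the subcomplex by the weight of $\delta Z^+$, we find that $H^{12}(\Omega_{14}^-)$ is a subquotient of $T\otimes Z^6_8$. Here $Z^6_8$ is the space of generators of degree $6$ and weight $8$.

The generators of weight at most $6$ are $V$, $N$, $T$ in degrees $2$, $4$, $6$, and $R$ in degree $5$ and weight $6$. The differential embeds $Z^6_8$ into the decomposable elements of degree $7$ and weight $8$, which form $V\otimes R$. This has no invariants, since $R\not\cong V$. As $T$ is a trivial representation, the lemma follows.
\end{proof}

\section{Mixed Tate motives}\label{s:tate}

\subsection{Realizations and regulators}
We write $\DM(B)$ for the category of constructible motives with rational coefficients over a variety $B$, with its six operations \cite{CD}. We use the following results.

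\begin{enumerate}
\item[(a)] Let $B$ be defined over $\Qb$ and let $\sigma\colon\Qb\to\CC$ be an embedding. There is a realization $N\mapsto N_\sigma$ from $\DM(B)$ to the derived category of mixed Hodge modules on $B_\sigma$. It factors through Nori motivic sheaves, and these functors commute with the six operations \cite{Tu}. For pairs of varieties one recovers Deligne's mixed Hodge structures \cite{Sai}.
\item[(b)] The \emph{Tate} objects of $\DM(\Qb)$, that is, the triangulated subcategory generated by the $\QQ(b)$, form a thick subcategory with a bounded $t$-structure. Its heart is the category of \emph{mixed Tate motives}. These have a weight filtration whose graded pieces are sums of objects $\QQ(b)$, and realizations are exact. Moreover, $\Ext^1(\QQ(0),\QQ(b))=K_{2b-1}(\Qb)\otimes\QQ$ \cite{Le,DG}.
\item[(c)] On these groups, the Hodge realization is Beilinson's regulator. For $b=1$ and any $\sigma$, it is the injection $\Qb^*\otimes\QQ\to\CC^*\otimes\QQ$. For $b\geq2$, an extension whose \emph{real} Hodge realizations split for \emph{all} $\sigma$ is split. This is Borel's theorem \cite{Bo}, combined with the comparison of regulators \cite{Bu}.
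\end{enumerate}
We fix an inclusion $\sigma_0\colon\Qb\subset\CC$.

\begin{lemm}\label{borel}
Let $P$ be a mixed Tate motive such that $P_\sigma\otimes\RR$ is split for all $\sigma$. Let $v$ be a real vector in $F^0W_0P_{\sigma_0}$ which is rational modulo $W_{-3}$. Then $v$ is the realization of a morphism $\QQ(0)\to P$.
\end{lemm}
\begin{proof}
Put $P_b=W_0P/W_{-2b}P$. We construct morphisms $e_b\colon\QQ(0)\to P_b$ realizing the image of $v$. The morphism $e_1$ exists because $P_1$ is a sum of copies of $\QQ(0)$. The obstruction to lifting $e_b$ to $P_{b+1}$ lies in $\Ext^1(\QQ(0),\Gr^W_{-2b}P)$.

For $b=1$, its realization at $\sigma_0$ vanishes, since $v$ gives a rational Hodge class in $P_2$. For $b\geq2$, all its real realizations vanish by assumption. In both cases the obstruction is zero by (c). By Remark \ref{elem}(1), any lift realizes the image of $v$. For large $b$, we have $P_b=W_0P$.
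\end{proof}

\subsection{Degenerations of elliptic curves}
Let $C$ be a smooth connected curve over $\Qb$. Let $0\in C$ be a point, cut out by a function $t$, and put $C^\circ=C\setminus\{0\}$. Let $g\colon\mathcal E\to C^\circ$ be an elliptic curve with reduction of type $I_e$ at $0$, where $e\geq2$. Write $g^a$ for its $a$-th fibre power.

Let $\Dd\subset\DM(C^\circ)$ be the thick subcategory generated by the objects $g^a_*\QQ(b)$, for $a\geq0$ and $b\in\ZZ$. It is closed under tensor products and duals. For $N\in\Dd$, the cohomology sheaves $\Hh^m(N_\sigma)$ are admissible variations of mixed Hodge structure, with unipotent monodromy at $0$. Their weight-graded pieces are sums of Tate twists of symmetric powers of $R^1g_*\QQ$. Indeed, these properties hold for the generators and are stable under subquotients and extensions.

\begin{lemm}\label{link}
Let $N\in\Dd$ and put $\VV_\sigma=\Hh^0(N_\sigma)$.
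\begin{enumerate}
\item There is a mixed Tate motive $P$ such that, for all $\sigma$, the realization $P_\sigma$ is the part of the limit of $\VV_\sigma$ at $0$ fixed by the local monodromy.
\item If $\VV_\sigma\otimes\RR$ is the direct sum of its weight-graded pieces, then $P_\sigma\otimes\RR$ is split.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\Lk(N)$ be the restriction to $0$ of the direct image of $N$ under $C^\circ\to C$. We first show that $\Lk(N)$ is Tate. It suffices to treat $N=g^a_*\QQ$.

The $a$-th fibre power of the minimal model of $\mathcal E$ is a toroidal embedding without self-intersection, whose strata over $0$ are tori. A toroidal resolution \cite{KKMS} gives a proper extension $\bar g$ of $g^a$ over $C$, with smooth total space, whose special fibre is again stratified by tori. Hence $0^*\bar g_*\QQ$ is Tate. So is $0^!\bar g_*\QQ$, since $\bar g_*\QQ$ is Verdier self-dual up to twist and shift. The object $\Lk(g^a_*\QQ)$ is the cone of $0^!\bar g_*\QQ\to0^*\bar g_*\QQ$, so it is Tate.

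Let $\mathcal K\in\Dd$ be the Kummer extension of $\QQ(-1)$ by $\QQ$ defined by $t$. Choose $q$ larger than the rank of $\Hh^{-1}(N_\sigma)$, and define
\[ P=\mathrm{Im}\Big(H^0\Lk(N)\to H^0\Lk(N\otimes\Sym^q\mathcal K)\Big). \]
Let $\nu$ denote the logarithm of the local monodromy. On limits at $0$, there is an exact sequence
\[ 0\to\mathrm{coker}(\nu\mid\Hh^{-1})(-1)\to H^0\Lk(N)_\sigma\to\ker(\nu\mid\Hh^0)\to0, \]
and similarly after tensoring with $\Sym^q\mathcal K$. The map between the two sequences is injective on the right-hand terms. It is zero on the left-hand terms. To see this, take a basis $u_0,\dots,u_q$ of $\Sym^q\mathcal K$ with $\nu u_0=0$ and $\nu u_{k+1}=u_k$. Then
\[ v\otimes u_0=\nu\Big(\sum_{k<q}(-1)^k\nu^kv\otimes u_{k+1}\Big). \]
Thus $P_\sigma\cong\ker(\nu\mid\Hh^0)$, which proves (1).

In case (2), $\VV_\sigma\otimes\RR$ is a sum of twists of symmetric powers of $R^1g_*\RR$. The kernel of $\nu$ on each of them has dimension one, and is therefore pure.
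\end{proof}

\subsection{Rationality of the grading}
We call a rational vector in the Betti realization of a Nori motive \emph{motivic} if it is the image of $1$ under a morphism from $\QQ(0)$. Under a monomorphism, a vector is motivic if and only if its image is.

\begin{rema}\label{fixed}
Consider a smooth projective family of hyperk\"ahler manifolds over a connected variety $B$, and let $\VV$ be the local system $\End H^m(X_b^r,D)$. Each evaluation $H^0(B,\VV)\to\VV_b$ is a monomorphism of Nori motives, and $Y$ is a global section by Theorem \ref{defo}. So if $Y$ is motivic on one fibre, then it is motivic on all fibres.
\end{rema}

\begin{defi}
A smooth complex projective variety is \emph{of elliptic type} if its Chow motive is a direct summand of a sum of Tate twists of motives of powers of one elliptic curve with transcendental $j$-invariant.
\end{defi}

\begin{prop}\label{arith}
Let $X$ be a projective hyperk\"ahler manifold of elliptic type. Suppose that the Deligne grading $Y$ of $H^m(X^r,D)$ is rational modulo $W_{-3}\End$. Then $Y$ is rational and motivic.
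\end{prop}
\begin{proof}
Spread out $X$, the elliptic curve and the correspondences defining the direct summand over a smooth connected variety over $\Qb$. The $j$-invariant is not constant on this variety, so it is non-constant on some curve in it. Replace this curve by a finite cover and a neighbourhood of a pole of $j$. We obtain $C$, $0$ and $\mathcal E$ as above, and a smooth projective family $f\colon\Xx\to C^\circ$ with $f_*\QQ\in\Dd$. By Theorem \ref{defo} and Remark \ref{fixed}, it suffices to prove the proposition for the fibres of $\Xx_{\sigma_0}$.

Let $Q\in\DM(C^\circ)$ be the compactly supported direct image of $\QQ$ from the complement of $D$ in the $r$-th fibre power of $\Xx$. By the localization triangles, $Q$ is built from tensor powers of $f_*\QQ$, so $Q\in\Dd$. Apply Lemma \ref{link} to $N=Q\otimes Q^\vee$. The fibres of $\VV_\sigma$ are the spaces $\bigoplus_k\End H^k(X_s^r,D)$, where $X_s$ runs over the fibres of $\Xx_\sigma$.

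For \emph{every} $\sigma$, these fibres are hyperk\"ahler. Indeed, the condition on $2$-forms is algebraic. Their fundamental groups have trivial profinite completion, and are virtually abelian by the Beauville--Bogomolov decomposition, hence trivial. Theorem \ref{defo} therefore shows that $\VV_\sigma\otimes\RR$ is the direct sum of its weight-graded pieces. By Lemma \ref{link}, all the real realizations of $P$ are split.

Regard $Y$ as a flat real section of $\VV=\VV_{\sigma_0}$, extended by zero on the summands with $k\neq m$. The vectors of a fibre congruent to $Y$ modulo $W_{-3}$ form a rational affine space stable under monodromy. By Remark \ref{elem}(2), there is a rational flat section $y$ with $Y-y\in W_{-3}\VV_\RR$. Now
\[ \VV_s\longleftarrow H^0(C^\circ_{\sigma_0},\VV)\longrightarrow P_{\sigma_0} \]
are injective morphisms of mixed Hodge structures. By strictness, the image of $Y$ in $P_{\sigma_0}$ satisfies the assumptions of Lemma \ref{borel}. So it comes from a morphism $\QQ(0)\to P$. In particular, $Y$ is rational.

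By (a), the identification of $P$ in Lemma \ref{link} and the two maps just displayed also exist in Nori motives. The maps are monomorphisms there, since they are injective on Betti realizations. Hence $Y$ is motivic.
\end{proof}

\section{The known deformation types}\label{s:known}

\subsection{Proof of Theorem \ref{main}}
Let $E$ be a complex elliptic curve with transcendental $j$-invariant. The surface $A=E\times E$ is of elliptic type. So is its Kummer surface $S$, whose motive is the sum of $\mathfrak h(A)^+$ and sixteen Tate motives. The following varieties have Chow motives in the pseudo-abelian tensor category generated by the motive of $S$ or $A$ and the Tate motives:
\begin{itemize}
\item the Hilbert schemes $S^{[k]}$ and the generalized Kummer varieties of $A$ \cite{dCM,Xu};
\item O'Grady's ten-dimensional resolution of a moduli space of sheaves on $S$ \cite{FFZ};
\item O'Grady's six-dimensional resolution associated with $A$ \cite{Fl}.
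\end{itemize}
Thus each known deformation type contains a variety $X$ of elliptic type. By Propositions \ref{low} and \ref{arith}, the Deligne grading of $L(X)$ is rational. By Theorem \ref{crit}, $X$ is mixed Hodge formal. By Theorem \ref{defo}, so are all its deformations. \qed

\subsection{Proof of Theorem \ref{nori}}
Fix $r$, $D$ and $m$. By Theorem \ref{main} and Lemma \ref{cube}, the grading $Y$ of $H^m(X^r,D)$ is rational. Call a projective $X$ \emph{good} if $Y$ is motivic. By Proposition \ref{arith}, each known type contains a good variety. We show that goodness is constant among the projective members of a deformation type.

Let $X_0$ be any member, let $\kappa$ be a K\"ahler class on it, and let $B$ be a small polydisc in its Kuranishi space. For a real class $h$, let $B_h\subset B$ be the locus where $h$ has type $(1,1)$. For $h$ near $\kappa$, this is a smooth connected hypersurface along which $h$ is K\"ahler. If $h$ is rational, the family over $B_h$ is locally induced from a Hilbert scheme. So goodness is constant on $B_h$, by Remark \ref{fixed}.

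Choose $v\in H^{1,1}(X_0,\RR)$ not proportional to $\kappa$. By the local Torelli theorem, $B_\kappa$ and $B_v$ meet transversally at the origin. Hence $B_h$ meets $B_{v'}$ for all $(h,v')$ near $(\kappa,v)$. It follows that $B_h$ meets $B_{h'}$ whenever $h,h'$ are near $\kappa$ and $h'-h$ lies in a fixed open cone around $v$. For any two rational classes $h_1,h_2$ close enough to $\kappa$, there is a rational $h'$ near $\kappa$ such that both $h'-h_1$ and $h'-h_2$ lie in this cone. So goodness takes a single value on all the $B_h$ with $h$ rational and close to $\kappa$.

This value is a locally constant function of the pair $(X_0,\kappa)$. K\"ahler cones are connected, so it is constant on the deformation type. When $\kappa$ is rational, it records whether $X_0$ itself is good. Therefore every projective $X$ of known type is good, and the eigenspaces of $Y$ split its Nori motive.

Finally, suppose that $X$ is defined over a finitely generated field. The morphism $Y$ descends to a finitely generated extension of this field. So its $\ell$-adic realization commutes with an open subgroup of the Galois group. The average of its finitely many conjugates is a Galois-invariant grading of $W$. \qed

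\begin{rema}\label{other}
Let $X$ be a hyperk\"ahler manifold of any deformation type with $b_2\geq5$. The proof of Lemma \ref{inv} gives a rational grading $y_0$ of $L(X)$ such that $Y-y_0$ is invariant under $\Gamma$. The Weil operator lies in $\mathfrak{so}(V)$, so by \eqref{spin} the components of $Y-y_0$ all have type $(p,p)$. Hence the only possible obstruction to formality is of Hodge--Tate type, and it is trivial over $\RR$. Our proof that it vanishes uses the Chow motive of one member of the family and the computations of Section \ref{s:mon}. Neither is available for an unknown type.
\end{rema}

\end{document}
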